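\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bE}{\mathbf E}
\newcommand{\pmt}{\Pr\nolimits_{\mathrm{MT}}}
\newcommand{\fo}{\triangleright}
\DeclareMathOperator{\sink}{sink}

\title{Short proofs of bounds for the Moser-Tardos distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Moser-Tardos algorithm finds the configurations promised by the Lov\'asz Local Lemma (LLL), and the law of its output is called the MT-distribution. Harris gave three general bounds on this law which improve on those known from the LLL itself. Two concern independent variables. The third, and by far the hardest, concerns the Swapping Algorithm for permutations.

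We give a short, self-contained analysis of the permutation setting, consisting of one exact identity and one supermartingale. It reveals that Harris's permutation bound is false as stated, already in $S_3$. We prove a corrected bound, which is attained on the counterexample. It implies the original bound for events $\pi(x)=y$, and it gives the estimates used in the applications to Latin transversals.

In the variable-assignment setting, we prove both of Harris's bounds at full strength, in a few lines each, by choosing a shortest possible history.
\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma \cite{el} gives conditions under which a family $\cB$ of bad-events in a probability space $\Omega$ can be avoided simultaneously. When $\Omega$ is a product space, the algorithm of Moser \& Tardos \cite{mt} finds such a configuration by resampling true bad-events one at a time. When $\Omega$ is the uniform distribution on $S_n$, a setting introduced by Erd\H{o}s \& Spencer \cite{es}, the Swapping Algorithm of Harris \& Srinivasan \cite{hs} does the same.

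Write $p(E)$ for the probability of an event $E$ in $\Omega$, and $\pmt(E)$ for its probability at the output. The basic estimate, going back to Haeupler, Saha \& Srinivasan \cite{hss}, has the form
\[
\pmt(E)\le p(E)\sum_I \mu(I).
\]
Here $I$ runs over the stable sets of bad-events which affect $E$, and $\mu$ is a weight coming from Shearer's criterion.

Harris \cite{harris} improved this estimate for disjunctive events (Proposition 3.4 there), for singleton events (Theorem 4.4), and for permutations (Theorem 7.3).\footnote{All references to statements in \cite{harris} are to the arXiv version.} The last result is our main concern. It asserts that the sum may be restricted to the sets $I$ which are \emph{orderable} to $E$. This statement cannot be proved as it stands, because it has counterexamples. We prove it with the orderability condition repaired.

\subsection{Outline and results}

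In Section~\ref{sec:background}, we fix notation and recall the standard interpretation of $\mu$ as a sum over words. For completeness, it is proved in Appendix~\ref{app:count}.

In Section~\ref{sec:variable}, we prove the two variable-assignment bounds exactly as Harris states them.

In Section~\ref{sec:perm}, which is independent of Section~\ref{sec:variable}, we prove the permutation bound. The idea is that a resampling can be undone deterministically. Running a monomial event backward through a resampling gives another monomial event, and a weighted sum of the events so obtained is a supermartingale.

In Section~\ref{sec:orderable}, we compare the result with Harris's statement. His bound for an event $A$ follows whenever no bad-event joins the row of one pair of $A$ to the column of another. Without this hypothesis, it can fail for every rule for selecting bad-events. The product bound used in his applications is always valid.

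\subsection{Comparison with earlier proofs}

The permutation argument of \cite{harris} builds witness trees, projects them to graphs of individual swaps, and follows alternating paths in these graphs over time. It then quotes a probability estimate from \cite{hs}.

The closest later work, and the simplest treatment we know, is by Harris, Iliopoulos \& Kolmogorov \cite{hik}. They attach products of commuting transition matrices to witness DAGs, and prove a witness lemma by induction on the running time. To reach the refined bounds for permutations, they add a theory of resampling oracles composed from atomic events, an abstract notion of domination, and a separate analysis of the resulting matrix products. This leads to a product bound of the kind in Proposition~\ref{prop:product}.

We borrow several ideas. From \cite{hik} we take the dichotomy that a resampled event either extends a history or is dominated by it; our Definition~\ref{def:eff} is a concrete form of their domination-based orderability. The description of resampling as the inverse of commuting deterministic maps is due to Kolmogorov \cite{kolmogorov}, building on the atomicity of Achlioptas \& Iliopoulos \cite{ai}. Our matchings $H\fo A$ play the part of the active conditions of \cite{hs}. Traces were used to analyze the Moser-Tardos algorithm by Knuth \cite{knuth}.

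The simplification comes from applying the deterministic maps to \emph{partial} permutations, one pair at a time. This gives an exact formula for one step of the algorithm (Lemma~\ref{lem:step}), so no path analysis or composition theory is needed. The supermartingale then replaces both the construction of witnesses and the witness lemma. We have not seen the counterexample recorded elsewhere.

\section{Background on the LLL}
\label{sec:background}

In each setting there is a symmetric relation $\sim$ on events, specified below, with $B\sim B$ for every $B$ in the finite family $\cB$. Let $N(E)=\{B\in\cB: B\sim E\}$. A set of bad-events is \emph{stable} if no two distinct members are related. For $\cC\subseteq\cB$, put
\[
Q_{\cC}(I)=\sum_{\substack{I\subseteq J\subseteq\cC\\ J\text{ stable}}}(-1)^{|J|-|I|}\prod_{B\in J}p(B),\qquad
\mu_{\cC}(I)=\frac{Q_{\cC}(I)}{Q_{\cC}(\emptyset)},\qquad
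\Psi_{\cC}(E)=\sum_{I\subseteq N(E)}\mu_{\cC}(I).
\]
As in \cite{harris}, we assume Shearer's criterion \cite{shearer}: $Q_{\cB}(I)>0$ for all stable $I$.

Both algorithms start from a sample of $\Omega$ and resample a true bad-event for as long as one exists. The rule for selecting it is arbitrary, and may be randomized and depend on the past. Let $\cB[E]=\{B\in\cB: \Pr_\Omega(E\mid B)<1\}$. Almost surely, only members of $\cB[E]$ are resampled before $E$ first holds.

A \emph{trace} over $\cC$ is a finite word with letters in $\cC$, taken up to exchanges of consecutive unrelated letters. Its \emph{weight} is $w(B_1\cdots B_t)=\prod_i p(B_i)$. A stable set is regarded as the trace which lists its members once each. Given $B$, either of the traces $BH$ and $HB$ determines $H$: delete the first or the last $B$.

A letter $B$ is a \emph{sink} of $H$ if some occurrence of $B$ is followed by no related letter. The set $\sink(H)$ is stable, and is nonempty unless $H$ is empty. A stable set $J$ lies in $\sink(H)$ if and only if $H=UJ$ for some trace $U$. We need the following classical count.

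\begin{proposition}[\cite{viennot,ks,hv}]
\label{prop:count}
The traces over $\cC$ with sink set $I$ have total weight $\mu_{\cC}(I)$. Moreover, $\mu_{\cC}(I)\le\prod_{B\in I}\mu_{\cB}(\{B\})$.
\end{proposition}

\section{Disjunctive and singleton events in the variable-assignment setting}
\label{sec:variable}

Here $\Omega$ consists of independent variables $X(1),\dots,X(n)$. Two events are related if they involve a common variable, and resampling $B$ draws its variables afresh. Following \cite{mt}, we draw in advance a table of independent values $R(i,0),R(i,1),\dots$ for each variable $i$, to be used in turn. For a word $H$, define
\[
X^H(i)=R(i,\text{ the number of letters of $H$ which involve $i$}).
\]
Call $H=B_1\cdots B_t$ \emph{feasible} if each $B_s$ holds on $X^{B_1\cdots B_{s-1}}$. Exchanging consecutive unrelated letters does not change the entries on which they are tested, so these notions depend only on the trace. The $t$ tests and $X^H$ use disjoint entries of the table. Hence, for every event $C$,
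\begin{equation}
\label{eq:table}
\Pr(H\text{ is feasible and $C$ holds on }X^H)=w(H)\,p(C).
\end{equation}

A \emph{route} to $E$ is a feasible trace $H$ over $\cB[E]$ such that $E$ holds on $X^H$. If the algorithm ever reaches $E$, then a route exists. We will choose a shortest one, whether or not the algorithm follows it.

\begin{proposition}
\label{prop:short}
Let $H$ be a shortest route to $E$, and let $A$ be an event which implies $E$ and holds on $X^H$. Then $\sink(H)\subseteq N(A)$.
\end{proposition}
\begin{proof}
If $H=UB$ with $B\not\sim A$, then $A$ holds on $X^U$, and $U$ is a shorter route.
\end{proof}

\begin{theorem}[{\cite[Proposition 3.4]{harris}}]
Let $E=A_1\cup\dots\cup A_m$, and put $C_j=A_j\setminus\bigcup_{k<j}A_k$. Then
\[
\pmt(E)\le\sum_{j=1}^m p(C_j)\,\Psi_{\cB[E]}(A_j).
\]
\end{theorem}
\begin{proof}
If $H$ is a shortest route to $E$, then some $C_j$ holds on $X^H$, and $\sink(H)\subseteq N(A_j)$ by Proposition~\ref{prop:short}. Sum (\ref{eq:table}) over all $j$ and all traces over $\cB[E]$ with sinks in $N(A_j)$, using Proposition~\ref{prop:count}.
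\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{harris}}]
Let $A$ be the event $X(i)\in D$. Let $B_1,\dots,B_m$ be the members of $\cB[A]$ which involve $i$, and put $C_j=B_j\setminus\bigcup_{k<j}B_k$. Then
\[
\pmt(A)\le p(A)\Bigl(1+\sum_{j=1}^m p(C_j)\,\Psi_{\cB[A]}(B_j)\Bigr).
\]
\end{theorem}
\begin{proof}
The empty trace is a route to $A$ with probability $p(A)$. Any other shortest route has the form $UB_k$, by Proposition~\ref{prop:short}. Then some $C_j$ holds on $X^U$. Since $X^{UB_j}(i)=X^{UB_k}(i)$, the trace $UB_j$ is also a shortest route. A sink of $U$ unrelated to $B_j$ would be a sink of $UB_j$ not involving $i$, contrary to Proposition~\ref{prop:short}. So $\sink(U)\subseteq N(B_j)$.

For fixed $j$ and $U$, the probability that $U$ is feasible, $C_j$ holds on $X^U$, and $X^{UB_j}(i)\in D$ is $w(U)p(C_j)p(A)$. This follows from (\ref{eq:table}), since the last condition reads a new entry of the table. Now sum over $j$ and $U$, using Proposition~\ref{prop:count}.
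\end{proof}

\section{The permutation LLL}
\label{sec:perm}

Now $\Omega$ is uniform on $S_n$. A pair $(x,y)\in[n]\times[n]$ has \emph{row} $x$ and \emph{column} $y$, and we write $z\sim z'$ if the pairs $z,z'$ share a row or a column. A \emph{matching} is a set of pairwise unrelated pairs. We identify a permutation $\pi$ with the matching $\{(x,\pi(x)):x\in[n]\}$, and a matching $M$ with the \emph{monomial event} $M\subseteq\pi$. Thus $p(M)=(n-|M|)!/n!$.

Two matchings are related if they contain related pairs. They \emph{conflict} if their union is not a matching. In these definitions a single pair is treated as a matching of size one.

The bad-events are nonempty matchings. To resample $B=\{(x_1,y_1),\dots,(x_r,y_r)\}$, the Swapping Algorithm does the following for $i=1,\dots,r$. It chooses $u_i$ uniformly from $[n]\setminus\{x_1,\dots,x_{i-1}\}$ and exchanges the entries of $\pi$ in positions $x_i$ and $u_i$.

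\subsection{The MT-distribution bound}

To \emph{force} a pair $z=(x,y)$ into a matching $M$, we insert it, remove the pairs in its way, and pair up the row and column set free if there are both. The result is the matching
\begin{equation}
\label{eq:force}
z\fo M=\{z\}\ \cup\ \{z'\in M: z'\not\sim z\}\ \cup\ \{(x',y'): (x',y),(x,y')\in M\}.
\end{equation}
For a permutation this is one transposition: $z\fo\pi=(y\;\,\pi(x))\circ\pi$.

It helps to rename the columns so that $z=(x,x)$, and to draw each pair $(a,b)$ as an arc $a\to b$. A matching is then a disjoint union of paths and cycles. Forcing $z$ strikes $x$ out of its path or cycle, closes the gap, and puts a loop at $x$. Forcing has three basic properties.
\begin{enumerate}
\item[(F1)] If $M\subseteq M'$, then $z\fo M\subseteq z\fo M'$.
\item[(F2)] If $z$ does not conflict with $M$, then $z\fo M=M\cup\{z\}$.
\item[(F3)] If $z\not\sim z'$, then forcing $z$ commutes with forcing $z'$.
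\end{enumerate}
The first two are read off from (\ref{eq:force}). For the third, rename the columns so that both pairs are loops; two vertices can be struck out in either order.

For a bad-event $B$, let $B\fo M$ be the result of forcing all its pairs. By (F3) the order is immaterial, and so $B\subseteq B\fo M$. Again by (F3), we may define, for a trace $H=B_1\cdots B_t$,
\[
H\fo M=B_1\fo(B_2\fo\cdots(B_t\fo M)).
\]

\begin{definition}
\label{def:eff}
A stable set $I$ is \emph{effective} for a matching $A$ if it can be listed as $B_1,\dots,B_\ell$, with $\ell\ge0$, so that each $B_i$ conflicts with $\{B_1,\dots,B_{i-1}\}\fo A$. We put
\[
\Psi^*_{\cC}(A)=\sum_{I\text{ effective for }A}\mu_{\cC}(I).
\]
\end{definition}

\begin{theorem}
\label{thm:main}
Every monomial event $A$ satisfies $\pmt(A)\le p(A)\,\Psi^*_{\cB[A]}(A)$.

More generally, let $\cC\subseteq\cB$. The probability that $A$ holds at some time before any event outside $\cC$ has been resampled is at most $p(A)\,\Psi^*_{\cC}(A)$.
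\end{theorem}

\subsection{The effect of one resampling}

\begin{proposition}
\label{prop:inverse}
Resampling $B$ at $\pi\supseteq B$ produces exactly the permutations $\sigma$ with $B\fo\sigma=\pi$, each with probability $p(B)$.
\end{proposition}
\begin{proof}
Put $v_i=\pi(u_i)$, so that $v_i\notin\{y_1,\dots,y_{i-1}\}$. Composing from right to left, the outcome is
\[
\sigma=\pi\,(x_1\;u_1)\cdots(x_r\;u_r)=(y_1\;v_1)\cdots(y_r\;v_r)\,\pi .
\]
In the last expression, the transpositions with index greater than $1$ fix $y_1$. So $\sigma(x_1)=v_1$, and forcing $(x_1,y_1)$ cancels the factor $(y_1\;v_1)$. Repeating this, we find that $B\fo\sigma=\pi$ and that $\sigma$ determines $v_1,\dots,v_r$.

The $1/p(B)$ equally likely choices therefore give distinct preimages of $\pi$. There are $n!\,p(B)$ permutations $\pi\supseteq B$, so these preimages account for all of $S_n$, and there are no others.
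\end{proof}

\begin{proposition}
\label{prop:uniform}
If $\sigma$ is uniform among the permutations containing $M$, then $B\fo\sigma$ is uniform among the permutations containing $B\fo M$.
\end{proposition}
\begin{proof}
It suffices to force a single pair, which we may take to be $z=(x,x)$. By (F1), $z\fo\sigma$ contains $z\fo M$. Fix a permutation $\pi\supseteq z\fo M$. Its $n$ preimages arise by keeping the loop at $x$, or by inserting $x$ into one of the other arcs of $\pi$. We count those which contain $M$.
\begin{itemize}
\item If $M$ has no arc at $x$, we need only avoid subdividing an arc of $M$. This leaves $n-|M|$ choices.
\item If $M$ has the loop at $x$, the only choice is to keep it.
\item Otherwise $M$ has an arc $a\to x$, or an arc $x\to b$, or both. We must insert $x$ just after $a$, or just before $b$, respectively. If both arcs exist, these instructions agree, because $\pi$ contains $a\to b$. The subdivided arc is not in $M$, since $M$ is a matching. So exactly one choice works.
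\end{itemize}
In each case the count does not depend on $\pi$.
\end{proof}

Let $d_M(\pi)$ equal $1/p(M)$ if $M\subseteq\pi$, and $0$ otherwise. This is the density, relative to $\Omega$, of the uniform distribution on permutations containing $M$.

\begin{lemma}
\label{lem:step}
Let $\pi'$ result from resampling $B$ at $\pi\supseteq B$. For every matching $M$,
\[
\bE[d_M(\pi')]=p(B)\,d_{B\fo M}(\pi).
\]
If $M\subseteq B\fo M$, then this is at most $d_M(\pi)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:inverse}, the expectation is $p(B)\sum_{\sigma:\,B\fo\sigma=\pi}d_M(\sigma)$. By Proposition~\ref{prop:uniform}, the sum is $d_{B\fo M}(\pi)$. For the last claim, if $M\subseteq\pi$, then $d_M(\pi)$ is the largest value of $d_M$. If $M\not\subseteq\pi$, then $d_{B\fo M}(\pi)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The first assertion follows from the second with $\cC=\cB[A]$. To prove the second, let $\cH$ be the set of traces over $\cC$ whose sink set is effective for $A$. Define functions on $S_n$ by
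\[
F_H=w(H)\,d_{H\fo A},\qquad F=\sum_{H\in\cH}F_H .
\]
Each density has mean $1$, so Proposition~\ref{prop:count} gives $\bE[F(\pi_0)]=\Psi^*_{\cC}(A)$ for the initial permutation $\pi_0$. The empty trace contributes $d_A$, so $F\ge1/p(A)$ wherever $A$ holds.

We claim that resampling an event $B\in\cC$ at $\pi\supseteq B$ gives $\bE[F(\pi')]\le F(\pi)$. Fix $H\in\cH$. By Lemma~\ref{lem:step},
\[
\bE[F_H(\pi')]=F_{BH}(\pi).
\]
If $BH\in\cH$, this is one of the terms of $F(\pi)$.

Suppose instead that $BH\notin\cH$, and write $H=UI$ with $I=\sink(H)$. Then $\sink(BH)\ne I$. So $B$ is unrelated to every letter of $H$, and $\sink(BH)=I\cup\{B\}$. As $I$ is effective and $I\cup\{B\}$ is not, $B$ does not conflict with $I\fo A$. Properties (F3), (F2) and (F1) now give
\[
B\fo(H\fo A)=U\fo\bigl(B\fo(I\fo A)\bigr)\supseteq U\fo(I\fo A)=H\fo A .
\]
Hence $\bE[F_H(\pi')]\le F_H(\pi)$, by Lemma~\ref{lem:step}.

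In both cases $\bE[F_H(\pi')]$ is bounded by a term of $F(\pi)$, and no term is used twice. Indeed, the traces $BH$ of the first case are distinct and contain the letter $B$, while the traces $H$ of the second case do not contain it. Summing over $H$ proves the claim.

Freeze the algorithm when it terminates or selects an event outside $\cC$, and let $\pi_t$ be its state after $t$ steps. By the claim, $F(\pi_t)$ is a nonnegative supermartingale under any selection rule. By the maximal inequality, it reaches $1/p(A)$ with probability at most $p(A)\,\bE[F(\pi_0)]=p(A)\,\Psi^*_{\cC}(A)$. \qed

\medskip
We never needed related events to conflict, only unrelated events not to conflict. So the proof also applies to the sparser dependency graph of \cite{es}, in which distinct bad-events are adjacent only when they conflict.

\section{Comparison with orderable sets}
\label{sec:orderable}

Harris calls a set \emph{orderable} to $A$ if it can be listed as $B_1,\dots,B_\ell$ so that each $B_i$ is related to a pair of $A$ which is unrelated to $B_1,\dots,B_{i-1}$. Theorem 7.3 of \cite{harris} asserts that
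\begin{equation}
\label{eq:harris}
\pmt(A)\le p(A)\sum_{\substack{I\text{ stable and}\\ \text{orderable to }A}}\mu_{\cB[A]}(I).
\end{equation}
Orderability overlooks the pairs created by the third term of (\ref{eq:force}). We show that (\ref{eq:harris}) holds when no such pair can arise, and that it can fail otherwise.

\subsection{The original bound and a counterexample}

Say that $(x,y)$ \emph{crosses} $A$ if $x$ is the row of one pair of $A$ and $y$ is the column of a different pair of $A$.

\begin{proposition}
If no bad-event contains a pair crossing $A$, then every effective set is orderable, and so (\ref{eq:harris}) holds. In particular, (\ref{eq:harris}) always holds when $|A|=1$.
\end{proposition}
\begin{proof}
List an effective set as in Definition~\ref{def:eff}, and force the pairs of $B_1,B_2,\dots$ into $A$ in turn. These pairs are mutually unrelated, and none crosses $A$. Inductively, each displaces at most one pair, which belongs to $A$, and the third term of (\ref{eq:force}) creates nothing new.

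Thus $\{B_1,\dots,B_{i-1}\}\fo A$ consists of the pairs of $B_1,\dots,B_{i-1}$ and the pairs of $A$ unrelated to them. By stability, the pair with which $B_i$ conflicts is of the latter kind.
\end{proof}

\begin{proposition}
Let $2\le r<n$, and let
\[
A=\{(1,1),\dots,(r,r)\},\qquad B_1=\{(1,2)\},\qquad B_2=\{(2,n),(n,1)\}.
\]
Run the Swapping Algorithm on $\cB=\{B_1,B_2\}$, selecting $B_2$ whenever it is true. Then (\ref{eq:harris}) is false, while $\pmt(A)=p(A)\,\Psi^*_{\cB[A]}(A)$.
\end{proposition}
\begin{proof}
We have $B_1\not\sim B_2$ and $\cB[A]=\cB$. Put $p_i=p(B_i)$ and $\mu_i=p_i/(1-p_i)$. Shearer's criterion holds, and the four subsets of $\cB$ have measures $1,\mu_1,\mu_2,\mu_1\mu_2$.

Both bad-events are related to exactly the pairs $(1,1),(2,2)$ of $A$. So $\{B_1,B_2\}$ is not orderable, and the right side of (\ref{eq:harris}) is $p(A)(1+\mu_1+\mu_2)$. On the other hand, $B_1\fo A$ contains $(2,1)$, which conflicts with $B_2$. So all four subsets are effective, and Theorem~\ref{thm:main} gives $\pmt(A)\le p(A)(1+\mu_1)(1+\mu_2)$.

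For a permutation $\sigma\supseteq A$ and integers $j,k\ge0$, consider the following execution. It starts at $(B_2^jB_1^k)\fo\sigma$. Each step resamples the leftmost letter and moves to the state described by the remaining letters, until it terminates at $\sigma$. This obeys the selection rule, since $B_2$ is false at $B_1^i\fo\sigma=B_1\fo\sigma$ for $i\ge1$. By Proposition~\ref{prop:inverse}, it has probability $p_2^jp_1^k/n!$. These executions are distinct, and summing over $\sigma,j,k$ gives $\pmt(A)\ge p(A)(1+\mu_1)(1+\mu_2)$.
\end{proof}

The case $n=3$, $r=2$ can be checked by hand. In one-line notation, $A$ is the permutation $123$ and $B_2$ is $231$. Resampling $B_2$ restarts the algorithm, so we may start uniformly from the other five permutations. Four of them are terminal, and the fifth, $213$, ends at $123$ or $312$ with equal probability. Thus
\[
\pmt(A)=\frac15+\frac1{10}=\frac{18}{60},\qquad\text{while the right side of (\ref{eq:harris}) is}\quad \frac16\Bigl(1+\frac12+\frac15\Bigr)=\frac{17}{60}.
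\]

The gap in \cite{harris} is in the last step of the proof of Proposition D.10. That step assumes that an event related to the endpoints of a W-configuration always enters the witness tree. Here the endpoints are $(2,1)$, and $B_2$ is left out.

A different selection rule cannot rescue (\ref{eq:harris}) in general. Take $r=4$, $n\ge6$, and
\[
B_1=\{(1,2),(4,5),(5,3)\},\qquad B_2=\{(3,4),(2,6),(6,1)\}.
\]
These events are unrelated and have the same probability $q$; put $\nu=q/(1-q)$. Each is related to all four pairs of $A$, so (\ref{eq:harris}) claims the bound $p(A)(1+2\nu)$. For $\sigma\supseteq A$ and $I\subseteq\{B_1,B_2\}$, the true bad-events at $I\fo\sigma$ are exactly those in $I$. Resampling any $B\in I$ stays put with probability $q$, and moves to $(I\setminus\{B\})\fo\sigma$ with probability $q$. So from $I\fo\sigma$ the output is $\sigma$ with probability at least $\nu^{|I|}$. Hence $\pmt(A)\ge p(A)(1+\nu)^2$ under every rule.

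\subsection{The product bound and Latin transversals}

\begin{proposition}
\label{prop:product}
For every monomial event $A$ and every $\cC\subseteq\cB$,
\[
\Psi^*_{\cC}(A)\le\prod_{z\in A}\Bigl(1+\sum_{B\text{ conflicts with }z}\mu_{\cB}(\{B\})\Bigr).
\]
\end{proposition}
\begin{proof}
An \emph{assignment} of a set of bad-events into $M$ gives each event a different pair of $M$ with which it conflicts. By Proposition~\ref{prop:count}, it suffices to assign every effective set into $A$.

Suppose that a set $J$ is assigned into $z\fo M$, where $z=(x,y)$ conflicts with no member of $J$. Then $z$ is unused. If some $B\in J$ uses the pair $(x',y')$ from the third term of (\ref{eq:force}), then $B$ meets row $x'$ or column $y'$. It contains neither $(x',y)$ nor $(x,y')$, since these conflict with $z$. So it conflicts with one of them, and we give it that one instead. All other pairs in use lie in $M$ and are unrelated to $z$. Thus $J$ is assigned into $M$. Moreover, if $z$ conflicts with $M$, then some pair of $M$ conflicting with $z$ remains unused.

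Now let $B_1,\dots,B_\ell$ be listed as in Definition~\ref{def:eff}. The set $J=\{B_2,\dots,B_\ell\}$ is effective for $B_1\fo A$, so by induction on $\ell$ it can be assigned into $B_1\fo A$. Obtain this matching from $A$ by first forcing a pair of $B_1$ which conflicts with $A$, and then the others. Undoing these steps one at a time, as above, assigns $J$ into $A$ and leaves a pair for $B_1$.
\end{proof}

The event $A$ holds initially with probability exactly $p(A)$. So Theorem~\ref{thm:main} also bounds the probability that $A$ is false initially, but becomes true before any event outside $\cC$ is resampled, by $p(A)(\Psi^*_{\cC}(A)-1)$. This gives Proposition 7.6 and Theorem 7.7 of \cite{harris}, with effective sets in place of orderable ones.

The applications to weighted and partial Latin transversals in \cite[Section 8]{harris} estimate the sum over orderable sets only by a product at least as large as that of Proposition~\ref{prop:product}, with $|A|=1$ and $|A|=2$ respectively. They are therefore unaffected by the counterexample.

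\appendix

\section{Proof of Proposition~\ref{prop:count}}
\label{app:count}

Replace each $p(B)$ by $t\,p(B)$, and write $Q_{\cC}(I;t)$ for the resulting polynomial. Let $Z_I$ be the formal power series which sums the weights of the traces over $\cC$ with sink set $I$, and let $Z=\sum_I Z_I$. For stable $J\subseteq\cC$, the bijection $U\mapsto UJ$ gives $\sum_{I\supseteq J}Z_I=t^{|J|}w(J)Z$. By inclusion-exclusion, $Z_I=Q_{\cC}(I;t)Z$. Since $Z_\emptyset=1$, we have $Z=1/Q_{\cC}(\emptyset;t)$.

The first assertion follows on setting $t=1$, once we know that $Z$ converges there. It suffices to check this for $\cC=\cB$, which has the most traces. By the binomial theorem and Shearer's criterion,
\[
Q_{\cB}(\emptyset;t)=\sum_{I\text{ stable}}(1-t)^{|I|}Q_{\cB}(I)>0\qquad\text{for }0\le t\le1 .
\]
A power series with nonnegative coefficients is singular at its radius of convergence, if that radius is finite (Pringsheim's theorem). So the radius of $Z$ exceeds $1$.

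For the second assertion, let $\sink(H)=I$ and $B\in I$. Take the last occurrence of $B$, together with all letters joined to it by a left-to-right chain of related letters, and move these to the front. This writes $H=H_1H_2$ with $\sink(H_1)=\{B\}$ and $\sink(H_2)=I\setminus\{B\}$. Hence $\mu_{\cC}(I)\le\mu_{\cB}(\{B\})\,\mu_{\cC}(I\setminus\{B\})$, and induction finishes the proof. \qed

\end{document}
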